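# Fusion categories of rank at most four are spherical

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every complex fusion category of rank at most 4, and every non-self-dual one of rank 5, admits a spherical structure. Apart from one exceptional case, with the fusion rules of Fib ⊠ Fib, each is Galois conjugate to a pseudo-unitary category. This removes the pseudo-unitarity hypothesis from Larson's classification theorem. It also removes the pivotal hypothesis from the classifications of Ostrik in rank 3 and of Dong, Palcoux and Plessis in rank 4.

## 1. Introduction

All fusion categories are over $\mathbb C$. A fusion category $\mathcal C$ is *pseudo-unitary* if $\dim\mathcal C=\operatorname{FPdim}\mathcal C$. It then has a spherical structure [ENO, Prop. 8.23]. It is *non-self-dual* if some simple object is not isomorphic to its dual. A Galois conjugate $\mathcal C^\sigma$ has the same fusion rules as $\mathcal C$, has global dimension $\sigma(\dim\mathcal C)$, and admits a spherical structure if and only if $\mathcal C$ does.

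### Previous results

Ostrik classified all fusion categories of rank 2 [O1]. The classifications in higher rank carry an extra hypothesis.

- Ostrik [O3] classified *pivotal* fusion categories of rank 3. He writes that, despite significant effort, he could not eliminate this assumption.
- Larson [L] showed that a *pseudo-unitary* non-self-dual fusion category of rank 4 has one of seven Grothendieck rings. Edie-Michell, Izumi and Penneys [EIP] excluded one of these for *unitary* categories.
- Dong, Palcoux and Plessis [DPP, Thm. 1.1] proved, with computer assistance, that exactly fifteen rings are Grothendieck rings of *pivotal* fusion categories of rank 4. Each has a unitary categorification. To my knowledge this is the strongest earlier result in rank 4.

That every fusion category is pivotal is a conjecture of Etingof, Nikshych and Ostrik [ENO, Conj. 2.8].

### New results

**Theorem A.** *Let $\mathcal C$ be a fusion category of rank at most 4, or a non-self-dual fusion category of rank 5. Then $\mathcal C$ admits a spherical structure. Moreover, exactly one of the following holds:*

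1. *some Galois conjugate of $\mathcal C$ is pseudo-unitary;*
2. *$\dim\mathcal C=5$ and $\mathcal C$ has the fusion rules of $\mathrm{Fib}\boxtimes\mathrm{Fib}$.*

Case 2 occurs for the product of the Fibonacci and Yang–Lee categories.

**Corollary B.**

1. *Every fusion category of rank 3 is equivalent to one in Ostrik's list [O3, Thm. 1.1].*
2. *The Grothendieck rings of fusion categories of rank 4 are exactly the fifteen rings of [DPP, Table 1]. In particular, a categorifiable based ring of rank 4 has a unitary categorification.*
3. *Exactly six non-self-dual based rings of rank 4 are categorifiable. In the basis $1,X,Y,Z=X^*$ they are*
$$X^2=Z,\quad XZ=1,\quad XY=Y,\quad Y^2=1+X+Z+eY\qquad(e=0,2,3,6),$$
$$Y^2=1,\quad XY=Z,\quad X^2=Y+m(X+Z)\qquad(m=0,1).$$

The corollary follows at once from Theorem A and the cited classifications. Without [DPP], Theorem A still shows that Larson's list of seven rings holds with no hypothesis on $\mathcal C$. The proof of Theorem A uses none of these classifications and no computer search.

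The main tool is Proposition 3.2, which holds in every rank. One consequence is a categorification obstruction that involves only the fusion ring.

**Theorem C.** *Let $\mathcal C$ be any fusion category and $f=\operatorname{FPdim}\mathcal C$. For every character $\psi$ of $\operatorname{Gal}(\mathbb Q(f)/\mathbb Q)$, of conductor $c$,*
$$\Big|\sum_\sigma\frac{\psi(\sigma)}{\sigma(f)}\Big|^2\le\frac{\gcd(c,2)}{c}.$$

Schopieray [Sc] proved the bound $1/c$ for the analogous sum formed from the global dimension of a *spherical* category. The idea of using twist-fixed vectors in the congruence representation appears there. Applied to the sphericalization of $\mathcal C$, his theorem gives the bound $4/c$ for $\dim\mathcal C$. We remove this loss for odd $c$ and also obtain a bound for $f$.

Our two bounds together control the conjugates of the algebraic integer $\dim\mathcal C/\operatorname{FPdim}\mathcal C$. The integrality of this quotient is also exploited, in the pivotal case, in [DPP].

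## 2. The sphericalization and its center

Let $\mathcal C$ have rank $r$. Put $D=\dim\mathcal C$, $f=\operatorname{FPdim}\mathcal C$ and $\varphi=(1+\sqrt5)/2$.

### 2.1 Two rings

The sphericalization $\tilde{\mathcal C}$ is the equivariantization of $\mathcal C$ under the action of $\mathbb Z/2$ by the double dual [ENO, Rem. 3.1, Prop. 5.14; O3, §5]. It is a spherical fusion category of dimension $2D$. Each simple object of $\mathcal C$ has exactly two lifts, $X$ and $\delta X$. Here $\delta$ is the nontrivial lift of $\mathbf 1$, and $\dim\delta=-1$. As in any equivariantization, $\langle\delta\rangle=\operatorname{Rep}(\mathbb Z/2)$ lifts to a Tannakian subcategory of the center.

Put $K_\pm=K(\tilde{\mathcal C})/(\delta\mp1)$, so that $K_+=K(\mathcal C)$. The lifts of positive dimension give a basis $x_0=1,\dots,x_{r-1}$ of each ring, closed under duality. If $\tau$ denotes the coefficient of $x_0$, this basis is orthonormal for the form $\tau(xy^*)$. Both algebras $K_\pm\otimes\mathbb C$ are semisimple.

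Let $\Lambda_\pm$ be the set of ring homomorphisms $K_\pm\to\mathbb C$. We call them *characters* and also regard them as functions on $K(\tilde{\mathcal C})$. The *codegree* of a character $\lambda$ is
$$f_\lambda=\sum_i\lambda(x_ix_i^*)=\sum_i|\lambda(x_i)|^2 .$$
It satisfies $f_{\sigma\lambda}=\sigma(f_\lambda)$ for $\sigma\in\operatorname{Aut}\mathbb C$. If $K_\pm$ is commutative, then
$$\tau=\sum_{\lambda\in\Lambda_\pm}\lambda/f_\lambda. \tag{1}$$

The Frobenius–Perron character $\mathrm{FP}\in\Lambda_+$ has codegree $f$. The spherical dimension $d\in\Lambda_-$ has codegree $D$. Since $|\lambda(X)|\le\mathrm{FP}(X)$, we always have $1\le f_\lambda\le f$.

**Lemma 2.1.** *Suppose $f_\lambda=f$.*

1. *If $\lambda\in\Lambda_+$ and $\mathcal C$ has no nontrivial grading, then $\lambda=\mathrm{FP}$.*
2. *If $\lambda\in\Lambda_-$ is real, then $\mathcal C$ admits a spherical structure.*

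*Proof.* We have $|\lambda(X)|=\mathrm{FP}(X)$ for every simple $X$ of $\tilde{\mathcal C}$. Hence the triangle inequality for $\lambda(X)\lambda(Y)=\sum_ZN_{XY}^Z\lambda(Z)$ is an equality. So $X\mapsto\lambda(X)/\mathrm{FP}(X)$ is a grading of $\tilde{\mathcal C}$.

In case 1 this grading descends to $\mathcal C$, so it is trivial. In case 2 it is a grading by $\pm1$ in which $\delta$ is odd. The even part is spherical and contains exactly one lift of each simple object of $\mathcal C$. The forgetful functor therefore restricts to a tensor equivalence from it to $\mathcal C$. ∎

### 2.2 The center

Let $\mathcal Z=\mathcal Z(\tilde{\mathcal C})$, with forgetful functor $F$ and adjoint $I$. This is a modular category. Let $S$ be its normalized S-matrix, which is symmetric and unitary, and let $T=\operatorname{diag}(\theta_B)$ be its twist matrix. They act on the Hilbert space with orthonormal basis $e_B$ indexed by the simple objects of $\mathcal Z$. We use two known results.

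**(Z1)** [M, Thm. 1.2; NS, Thms. 6.7, 7.1; DLN, Thm. II]. For some $N$, the assignment
$$\begin{pmatrix}0&-1\\1&0\end{pmatrix}\mapsto S,\qquad\begin{pmatrix}1&1\\0&1\end{pmatrix}\mapsto T$$
defines a unitary representation of $SL_2(\mathbb Z/N)$ with entries in $\mathbb Q(\zeta_N)$. The matrix $h(a)=\operatorname{diag}(a,a^{-1})$ acts by $\sigma_a(S)S^{-1}$, where $\sigma_a(\zeta_N)=\zeta_N^a$.

**(Z2)** [O3, Thms. 2.5, 2.13]. Every simple summand of $I(\mathbf 1)$ has twist 1 and positive dimension. Distinct characters $\lambda$ give distinct summands $A_\lambda$, each of multiplicity one, with $A_d=\mathbf 1$ and
$$S_{A_\lambda,B}=\frac{\lambda(FB)}{2f_\lambda}.\tag{2}$$
(The formal codegree of $\lambda$ on $K(\tilde{\mathcal C})$ is $2f_\lambda$.)

By (2), applying $\sigma$ to row $A_\lambda$ of $S$ gives row $A_{\sigma\lambda}$. Hence all characters take values in $\mathbb Q(\zeta_N)$.

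Let $L$ be the real abelian field generated by the values of $d$. Put $\Gamma=\operatorname{Gal}(L/\mathbb Q)$ and $n=|\Gamma|$. Write $\operatorname{Tr}$ and $\operatorname{Nm}$ for the trace and norm of $L/\mathbb Q$.

Define the symmetric matrix
$$P_{\lambda\mu}=2S_{A_\lambda,A_\mu}=\frac{\lambda(FA_\mu)}{f_\lambda}=\frac{\mu(FA_\lambda)}{f_\mu}.$$
Directly from this formula,
$$\sigma(P_{\lambda\mu})=P_{\sigma\lambda,\mu}=P_{\lambda,\sigma\mu},\qquad P_{\lambda,\sigma d}=\frac1{\sigma(f_\lambda)},\qquad P_{\lambda,\mathrm{FP}}>0.\tag{3}$$
This recovers three facts from [O2, O3]:

- every $f_\lambda$ lies in $L$;
- every $f_\lambda/\sigma(f_\lambda)=\lambda(FA_{\sigma d})$ is an algebraic integer, hence a unit;
- $D/f=d(FA_{\mathrm{FP}})$ is an algebraic integer lying in the order $d(K_-)$.

The object $\delta A_\mu$ has negative dimension, so it is not a summand of $I(\mathbf 1)$. Thus the objects $A_\mu,\delta A_\mu$ are all distinct, and $FA_\mu$ contains $\mathbf 1$ once and does not contain $\delta$. So $\tau(FA_\mu)=1$ in both rings. If $K_\pm$ is commutative, (1) gives
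$$\sum_{\lambda\in\Lambda_\pm}P_{\lambda\mu}=1\quad\text{for every character }\mu.\tag{4}$$

**Lemma 2.2.** *If $\mathcal C$ has no nontrivial grading, then $L=\mathbb Q(f)$, and $L$ is also the field generated by the values of $\mathrm{FP}$.*

*Proof.* The number $f$ lies in both character fields. Suppose $\sigma$ fixes $f$. By Lemma 2.1, $\sigma$ fixes $\mathrm{FP}$. It remains to show that $\sigma$ fixes $d$.

We have $\mathrm{FP}(FA_{\sigma d})=f/\sigma(f)=1$. So $A_{\sigma d}$ is the unit object with some half-braiding. This half-braiding consists of scalars $\gamma_X$ that form a grading of $\tilde{\mathcal C}$.

The double braiding of $A_{\sigma d}$ with $\delta$ has trace $-\gamma_\delta$. By (2) this trace equals $\sigma d(\delta)=-1$, so $\gamma_\delta=1$. The grading therefore descends to $\mathcal C$ and is trivial. Hence $A_{\sigma d}=\mathbf 1$ and $\sigma d=d$. ∎

## 3. Conductor bounds

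Put $u(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix}$ and $l(x)=\begin{pmatrix}1&0\\x&1\end{pmatrix}$.

**Lemma 3.1.** *Let $y$ be a unit vector in a unitary representation of $SL_2(\mathbb Z/N)$. Suppose $l(2)y=y$ and $h(a)y=\chi(a)y$ for all units $a$, where $\chi$ has conductor $c$. For $e\in\{1,2\}$, let $\Pi_e$ be the orthogonal projection onto the $u(e)$-fixed vectors. Then*
$$\|\Pi_ey\|^2\le\gcd(c,2e)/c.$$

*Proof.* The number $\|\Pi_ey\|^2$ is the mean of $\kappa(t)=\langle u(t)y,y\rangle$ over the ideal $(e)$ of $\mathbb Z/N$. If $a=1+xt$ is a unit, then
$$l(x)\,u(t)=u(t/a)\,h(a^{-1})\,l(x/a).$$
Taking $x\in(2)$ gives $\kappa(t)=\chi(a)^{-1}\kappa(t/a)$ for every unit $a\in1+(2t)$.

Suppose $c\nmid2t$. Then some such $a$ has $\chi(a)\ne1$, and the same $a$ works for every generator of the ideal $(t)$. Division by $a$ permutes these generators, so the sum of $\kappa$ over them is zero.

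Only the elements $t$ with $c\mid2t$ remain. They form a proportion $\gcd(c,2e)/c$ of $(e)$, and $|\kappa|\le1$. ∎

For $x\in L$ and a character $\psi$ of $\Gamma$, put $\hat x(\psi)=\sum_{\sigma\in\Gamma}\psi(\sigma)\sigma(x)$.

**Proposition 3.2.** *Let $\mathcal C$ be any fusion category. Let $\psi$ be a character of $\Gamma$ of conductor $c$, and let $\lambda\in\Lambda_+\cup\Lambda_-$ have at least $n$ Galois conjugates. Then*
$$\big|\widehat{1/f_\lambda}(\psi)\big|^2\le\begin{cases}\gcd(c,2)/c,&\lambda\in\Lambda_+,\\ \gcd(c,4)/c,&\lambda\in\Lambda_-.\end{cases}$$

*Proof.* For simple $B\in\mathcal Z$ put $\epsilon_B=S_{\delta,B}/S_{\mathbf 1,B}=\pm1$. Then $S_{\delta A,B}=\epsilon_BS_{A,B}$.

Since $\delta$ has trivial self-braiding and dimension $-1$, its twist is $-1$. The balancing axiom now gives $\epsilon_B=\theta_{\delta B}/\theta_B$, and hence $\epsilon_{\delta B}=\epsilon_B$. By (2), $\epsilon_{A_\mu}=\mu(\delta)$. Therefore
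$$\theta_{\delta A_\mu}=\mu(\delta).$$

For a sign $\eta$, define
$$v_\mu^\eta=(e_{A_\mu}+\eta\,e_{\delta A_\mu})/\sqrt2 .$$
These vectors are orthonormal. All are fixed by $T^2$, and those with $\mu\in\Lambda_+$ are fixed by $T$. Expanding the four terms gives
$$\langle Sv_\mu^\eta,v_\nu^{\eta'}\rangle=\tfrac14\,(1+\eta\,\nu(\delta))\,(1+\eta'\mu(\delta))\,P_{\nu\mu}.\tag{5}$$
By (Z1) and (2), $h(a)Sv_\mu^\eta=\sigma_a(S)v_\mu^\eta=Sv_{\sigma_a\mu}^\eta$.

Now take $\eta=\lambda(\delta)$ and
$$y=n^{-1/2}\sum_{\sigma\in\Gamma}\psi(\sigma)\,Sv^\eta_{\sigma d}.$$
This unit vector is fixed by $ST^2S^{-1}$, which is the image of $l(-2)$. It also satisfies $h(a)y=\overline{\psi(\sigma_a)}\,y$. So Lemma 3.1 applies to $y$.

For each conjugate $\nu$ of $\lambda$, equations (5) and (3) give
$$|\langle y,v_\nu^-\rangle|^2=\tfrac1n\big|\widehat{1/f_\nu}(\psi)\big|^2=\tfrac1n\big|\widehat{1/f_\lambda}(\psi)\big|^2 .$$
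There are at least $n$ such vectors $v_\nu^-$. They lie in the range of $\Pi_1$ if $\lambda\in\Lambda_+$, and in the range of $\Pi_2$ otherwise. Bessel's inequality finishes the proof. ∎

**Proof of Theorem C.** Passing to the trivial component of a faithful grading divides $f$ by a positive integer [ENO, Prop. 8.20]. This can only increase the left side. So we may assume that $\mathcal C$ has no nontrivial grading. Now apply Lemma 2.2 and Proposition 3.2 with $\lambda=\mathrm{FP}$. ∎

## 4. Reductions for Theorem A

We argue by induction on the rank.

Suppose $\mathcal C$ is faithfully graded by a group $G\neq1$, with trivial component $\mathcal C_0$. Both $\dim$ and $\operatorname{FPdim}$ are multiplied by $|G|$ in passing from $\mathcal C_0$ to $\mathcal C$ [ENO, Prop. 8.20; DGNO, Cor. 4.28]. It therefore suffices to find a pseudo-unitary conjugate of $\mathcal C_0$.

If $\mathcal C_0$ has rank at most 3, induction gives one. Otherwise $r=5$ and there is a single simple object $Y$ outside $\mathcal C_0$. Then $X\otimes Y$ is a multiple of $Y$ for each $X\in\mathcal C_0$. So $\mathcal C_0$ is integral, hence pseudo-unitary [ENO, Prop. 8.24].

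**Standing assumptions.** From now on $\mathcal C$ is as in Theorem A, has no nontrivial grading, and has no pseudo-unitary conjugate. After Galois conjugation, we also assume that $D$ is the largest of its conjugates. We must show that $\mathcal C$ is spherical and that case 2 holds.

Put
$$w=D/f,\qquad s=\operatorname{Tr}(1/D),\qquad s_1=\operatorname{Tr}(1/f).$$
Then $w$ is a totally positive algebraic integer with $w<1$. So $w$ is irrational and $n\ge2$.

By Lemma 2.2, the Galois orbits $O_-$ of $d$ and $O_+$ of $\mathrm{FP}$ each consist of $n$ real characters. A semisimple algebra of dimension at most 5 with two distinct characters is commutative, so both $K_\pm$ are commutative.

The number of real characters of $K_\pm$ equals the number of self-dual simple objects of $\mathcal C$. Indeed, both numbers equal the trace of the linear involution $*$. So if $r=5$, there is exactly one dual pair and $n\le3$. In all cases $n\in\{2,3,4\}$.

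**Lemma 4.1.** *Fix a sign. If every $\lambda\in\Lambda_\pm\setminus O_\pm$ has rational codegree, then*
$$\sum_{\lambda\in O_\pm}P_{\lambda,\mathrm{FP}}\le\sum_{\lambda\in O_\pm}1/f_\lambda .$$
*For the minus sign this says $s_1\le s$.*

*Proof.* By (4), both sums equal 1 when extended over all of $\Lambda_\pm$. On any other orbit $f_\lambda$ is constant. The positive numbers $f_\lambda P_{\lambda,\mathrm{FP}}=\lambda(FA_{\mathrm{FP}})$ on that orbit have a rational integer as their product, so their mean is at least 1. ∎

**Lemma 4.2.** *Write $K_-\otimes\mathbb Q=L\times M$, where $d$ is the first projection. Let $\Delta_M$ be the Gram determinant of the image of $K_-$ in $M$, with $\Delta_M=1$ if $M=0$. Then*
$$\operatorname{Nm}(D)=\operatorname{disc}(d(K_-))/\Delta_M.$$
*The same holds with $K_+,\mathrm{FP},f$ in place of $K_-,d,D$.*

*Proof.* The decomposition is orthogonal and $K_-$ is unimodular. Hence $\det(K_-\cap L)\,\Delta_M=1$, and $d(K_-)$ is the dual lattice of $K_-\cap L$. So $d(K_-)$ has Gram determinant $\Delta_M$. By (1), the form on $L$ is $\operatorname{Tr}(xy/D)$, which gives the formula. The proof for $K_+$ is identical. ∎

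## 5. The case $n=2$

Let $c$ be the discriminant of $L$, so $c\in\{5,8,12\}$ or $c\ge13$. A prime denotes conjugation in $L$.

Since $ww'\ge1>w$, we have $w+w'>2$ and $w'-w=j\sqrt c$ for an integer $j\ge1$. Put $\Delta=1/D'-1/D\ge0$. Using $1/f=w/D$ and Proposition 3.2,
$$s_1=\tfrac12(w+w')s+\tfrac12(w'-w)\Delta>s,$$
$$\frac1{f'}-\frac1f=\tfrac12\,j\sqrt c\,s+\tfrac12(w+w')\Delta\le\sqrt{\gcd(c,2)/c}.\tag{6}$$
By (6), $s\le2/5$ always, and $s<1/4$ if $c\ge12$.

Since $s_1>s$, Lemma 4.1 gives a character in $\Lambda_-\setminus O_-$ with irrational codegree $g$. Its orbit has even size, at most $r-2\le3$. So the orbit is a pair, with distinct codegrees $g,g'$. Complex conjugate characters have equal codegrees, so both members of the pair are real. There are thus four real characters. Hence $r=4$ and every simple object is self-dual.

Put
$$t=\frac1g+\frac1{g'}=1-s\in[\tfrac35,1),\qquad m=\frac g{g'}+\frac{g'}g .$$
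Since $g/g'$ is a unit, $m\ge3$ is an integer and $m^2-4$ is $c$ times a square.

The identity $gg't^2=m+2$ shows that the square of the numerator of $t$ divides $m+2$. That numerator is at least 2. Hence $m\ge6$, and $m=6$ forces $c=8$ and $t=2/3$.

Proposition 3.2 applied to the pair gives
$$t^2\,\frac{m-2}{m+2}=\Big(\frac1g-\frac1{g'}\Big)^2\le\frac{\gcd(c,4)}c.\tag{7}$$

**If $c\ge13$,** the left side of (7) exceeds $\frac9{16}\cdot\frac59=\frac5{16}>\frac4{13}$. This is a contradiction.

**If $c=12$,** then $m\ge14$, and the left side exceeds $\frac9{16}\cdot\frac34>\frac13$. This is a contradiction.

**If $c=8$,** then $m=6$ or $m\ge34$. In either case $t\le3/4$, by (7) in the second case. So $s\ge1/4$.

Now (6) forces $j=1$, so $w=2-\sqrt2$, and (6) becomes $\sqrt2\,s+2\Delta\le1/2$. Hence $\Delta/s\le1-1/\sqrt2<1/3$. The unit $D/D'=(s+\Delta)/(s-\Delta)$ of $\mathbb Z[\sqrt2]$ thus lies in $[1,2)$, so it equals 1. Therefore $D=2/s$ is an integer between 5 and 8.

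Put $d_i=d(x_i)$. Distinct characters are orthogonal, so $\sum_id_id_i'=0$. Lagrange's identity gives
$$D^2=DD'=\sum_{i<k}(d_id_k'-d_kd_i')^2\in8\mathbb Z .$$
Hence $D=8$ and $t=3/4$, so $m\ge34$. Then $\max(g,g')>33$, while $f=D/w=8+4\sqrt2<14$. This contradicts $f_\lambda\le f$.

**If $c=5$,** then $m\ge7$ and $t\ge3/5$, so (7) is an equality with $m=7$ and $t=3/5$. This gives $\{g,g'\}=\{5\varphi^2,5\varphi^{-2}\}$.

Since $s=2/5$, inequality (6) forces $j=1$ and $\Delta=0$. Therefore
$$D=5,\qquad w=\varphi^{-2},\qquad f=5\varphi^2 .$$
A real character in $\Lambda_-$ has codegree $f$, so $\mathcal C$ is spherical by Lemma 2.1.

It remains to find the fusion rules. The Frobenius–Perron dimensions $z$ of the three nontrivial simple objects lie in $\mathbb Z[\varphi]$ and satisfy $z\ge|z'|$. The three numbers $\operatorname{Tr}(z^2)$ are each at least 2 and sum to $\operatorname{Tr}(f)-2=13$. So each $z$ is one of $1,\varphi,\varphi^2,2$, with $\operatorname{Tr}(z^2)=2,3,7,8$ respectively. The possible triples are $(1,\varphi,2)$ and $(\varphi,\varphi,\varphi^2)$. Only the second gives $f=5\varphi^2$.

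Let $X,Y$ be the simple objects of dimension $\varphi$. If $X^2=1+Y$, then $XY$ is the sum of $X$ and an object of dimension 1. This is impossible, since $XY$ does not contain $\mathbf 1$. So $X^2=1+X$, and likewise $Y^2=1+Y$. Then $XY$ contains none of $\mathbf 1,X,Y$, so it is the fourth simple object. This is case 2 of Theorem A.

## 6. The case $n=3$ is impossible

Here $L$ is a cyclic cubic field. Its conductor $c$ is odd, with $c\in\{7,9\}$ or $c\ge13$, and $\operatorname{disc}L=c^2$.

### Step 1: norms

The set $\Lambda_-\setminus O_-$ is empty if $r=3$, one rational character if $r=4$, and a complex conjugate pair if $r=5$. Let $g\in\mathbb Z$ be the common codegree, with $g=1$ if $r=3$. Define $k$ in the same way from $\Lambda_+$. Then
$$s=1-(r-3)/g,\qquad s_1=1-(r-3)/k .$$

We claim that $\Delta_M=1/g$ in Lemma 4.2. This is clear for $r\le4$.

For $r=5$, let $\lambda$ be a non-real character, let $x\ne x^*$ be a basis element, and put $z=\lambda(x)$. The field $M$ is imaginary quadratic, so $\lambda$ takes rational integer values on the self-dual basis elements. Thus $\lambda(K_-)=\mathbb Z[z]$. Real characters vanish on $x-x^*$, which has squared length 2. So (1) gives $|z-\bar z|^2=g$. Hence $\Delta_M=g/g^2$, as claimed. Moreover $-g$ is the discriminant of $\mathbb Z[z]$, so
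$$g\equiv0\text{ or }3\pmod4\qquad(r=5).\tag{8}$$

The same argument applies to $K_+$. Writing $i_-,i_+$ for the indices of $d(K_-)$ and $\mathrm{FP}(K_+)$ in $\mathcal O_L$, we obtain
$$\operatorname{Nm}(D)=g\,i_-^2c^2,\qquad\operatorname{Nm}(f)=k\,i_+^2c^2.\tag{9}$$

### Step 2: $s\ge2/3$

For $r=3$ we have $s=1$. For $r>3$ we use a variant of Ostrik's inequality [O3, Thm. 2.21]. Put
$$s_2=\sum_{\lambda\in O_+}P_{\lambda,\mathrm{FP}},\qquad v=\sum_{\lambda\in O_+\cup O_-}e_{A_\lambda}-\frac3r\sum_{\lambda\in\Lambda_+\cup\Lambda_-}e_{A_\lambda}.$$
Lemma 4.1 gives $s_2\le s_1\le s$.

The vector $v$ is fixed by $T$. It is also fixed by $S^2$, because $A_\lambda^*=A_{\bar\lambda}$. On the $S^2$-fixed subspace, $ST$ is unitary and $(ST)^3=1$. Therefore
$$\langle Sv,v\rangle=\operatorname{Re}\langle STv,v\rangle\ge-\tfrac12\|v\|^2 .$$

By (4), each of the four $r\times r$ blocks of $P$ has all row and column sums equal to 1. Together with (3), this gives
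$$\langle Sv,v\rangle=\tfrac32(s+2s_1+s_2)-\frac{18}r,\qquad\|v\|^2=6-\frac{18}r .$$
Hence $4s\ge18/r-2$. For $r=4$ this gives $g\ge3$, so $s\ge2/3$. For $r=5$ it gives $g\ge4$.

Suppose $r=5$ and $g=4$, so that $s=1/2$. Let $U=\sum_{\sigma\in\Gamma}FA_{\sigma d}\in K_-$. By (3), $d(U)=D/2$, and the two non-real characters take the value 3 on $U$. So $D/2$ is an algebraic integer, and
$$\tau(U^2)=\operatorname{Tr}(D)/4+9/2\in\mathbb Z .$$
Thus $2\mid D$ but $4\nmid D$. The ideal $(D)$ is Galois stable and 2 is unramified in $L$. So $\operatorname{Nm}(D)$ is exactly divisible by $2^3$. But by (9) it is a square, a contradiction.

By (8), we conclude that $g\ge7$ and $s\ge5/7$ when $r=5$.

### Step 3: $c\in\{7,9\}$ and $i_-=1$

Fix a nontrivial character $\psi$ of $\Gamma$. For $x\in L$ with conjugates $x^{(1)},x^{(2)},x^{(3)}$, put
$$Q(x)=|\hat x(\psi)|^2=\tfrac12\sum_{i<j}(x^{(i)}-x^{(j)})^2=\operatorname{Tr}(x)^2-3\sum_{i<j}x^{(i)}x^{(j)}.$$

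The action of $\Gamma$ makes $\mathcal O_L/\mathbb Z$ a free $\mathbb Z[\zeta_3]$-module of rank one, and $Q$ is a multiple of the norm form. The multiple is $c$, because $\operatorname{disc}L=c^2$. So the nonzero values of $Q$ on $\mathcal O_L$ are $c,3c,4c,\dots$. Each of the values $c$ and $3c$ determines $x$ up to sign, conjugation and translation by $\mathbb Z$.

Let $b=c^{-1/2}$. By Proposition 3.2,
$$Q(1/D)\le1/c,\qquad Q(1/f)\le1/c.\tag{10}$$
By Fourier inversion and $s_1\le s$, every conjugate of $1/D$ or $1/f$ is at most $(s+2b)/3$. For $\sigma\ne1$, it follows that
$$2\sigma(1/D)\ge\sigma(1/D)+1/D\ge s-(s+2b)/3=2(s-b)/3 .$$
Hence $\sigma(w)\le(s+2b)/(s-b)$. Since $s\ge2/3$ and $w<1$, all conjugates of $w$ lie in $(0,R]$, where
$$R=\frac{2+6b}{2-3b}.$$
Therefore $0<Q(w)<R^2$.

Now $R^2<25$ for $c=7$, $R^2=16$ for $c=9$, and $R^2<10$ for $c\ge13$. So $(c,Q(w))$ is $(7,7)$, $(7,21)$ or $(9,9)$. These three cases are represented by the roots of
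$$X^3-5X^2+6X-1,\qquad X^3-6X^2+5X-1,\qquad X^3-3X+1,$$
whose discriminants are $49,49,81$. Thus $\mathbb Z[w]=\mathcal O_L$. Since $w\in d(K_-)$, we get $i_-=1$.

### Step 4: the contradiction

We now have $\operatorname{Nm}(D)=gc^2$. The number
$$(r-3)D/g=D-\sum_\sigma D/\sigma(D)$$
is an algebraic integer, so $g^2$ divides $(r-3)^3c^2$. For $r=4$ this gives $g\mid c$. For $r=5$ it gives $4\nmid g$, and then $g=c=7$ by (8) and Step 2.

In all cases $\operatorname{Nm}(D)$ divides $c^3$. The prime dividing $c$ is totally ramified, so $c/D\in\mathcal O_L$.

If $g=9$, then $r=4$, $c=9$ and $\operatorname{Tr}(9/D)=8$. This gives $Q(9/D)\equiv1\pmod3$, contradicting $9\mid Q(9/D)$. So $g$ is 1 or a prime.

Since $f$ divides $D$, equation (9) gives $ki_+^2\mid g$. Also $k>1$ when $r>3$, because $s_1>0$. Therefore $k=g$ and $i_+=1$. So $c/D$ and $c/f$ are totally positive algebraic integers with the same trace and the same norm.

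The number $c/f$ is irrational, so the AM–GM inequality for its conjugates is strict. The same then holds for $c/D$, which is therefore irrational too. By (10),
$$Q(c/D)=Q(c/f)=c.$$

Trace, norm and $Q$ determine the characteristic polynomial. So $D$ and $f$ are Galois conjugate, contrary to the standing assumptions.

## 7. The case $n=4$ is impossible

Here $r=4$ and $O_\pm=\Lambda_\pm$. We use Siegel's theorem [Si, Thm. III]: a totally positive algebraic integer other than $1$ and $\varphi^{\pm2}$ has trace greater than $3/2$ times its degree. Thus
$$\operatorname{Tr}(w)\le6\ \Longrightarrow\ w=\varphi^{-2}.\tag{11}$$

List $\Gamma=\{\sigma_0=1,\sigma_1,\sigma_2,\sigma_3\}$ so that the numbers $q_i=\sigma_i(1/D)$ satisfy $q_0\le q_1\le q_2\le q_3$. Put $p_i=\sigma_i(1/f)$. Then $\sum p_i=\sum q_i=1$, and
$$\operatorname{Tr}(w)=w+\Sigma,\qquad\text{where }\Sigma=\sum_{i=1}^3p_i/q_i .$$

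**Lemma 7.1.** *Let $\alpha_i,\beta_i>0$ for $i=1,2,3$, with $\alpha_i/\beta_i$ decreasing. Suppose that for $j=1,2,3$,*
$$\sum_{i=1}^jp_i\le\sum_{i=1}^j\alpha_i,\qquad\sum_{i=1}^jq_i\ge\sum_{i=1}^j\beta_i .$$
*Then $\Sigma\le\sum_i\alpha_i/\beta_i$.*

*Proof.* We have
$$\sum_i\frac{\alpha_i}{\beta_i}-\Sigma=\sum_i(\alpha_i-p_i)\frac1{q_i}+\sum_i(q_i-\beta_i)\frac{\alpha_i}{\beta_iq_i}.$$
The weights $1/q_i$ and $\alpha_i/(\beta_iq_i)$ are positive and nonincreasing. Both sums on the right are therefore nonnegative, by Abel summation. ∎

### Numerical bounds

Let $x$ be $1/f$ or $1/D$, and let $b_\psi$ be the bound for $|\hat x(\psi)|$ from Proposition 3.2. Fourier inversion gives
$$\sigma(x)\le\tfrac14\Big(1+\sum_{\psi\ne1}b_\psi\Big).$$
For $\sigma\ne\sigma'$ it also bounds $|\sigma(x)+\sigma'(x)-\frac12|$:

- if $\sigma^{-1}\sigma'$ has order 2, by $b_\psi/2$ for a quadratic character $\psi$;
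- if $\sigma^{-1}\sigma'$ has order 4, by $b_\psi/\sqrt2$ for a quartic character $\psi$.

Even quadratic characters have conductors $5,8,12,13,17,21,24,\dots$. Even quartic characters have conductor at least 15.

If $\Gamma$ is cyclic, it has one quadratic and two quartic characters. If $\Gamma$ is not cyclic, its three conductors are $(5,8,40)$, $(5,12,60)$ or $(8,12,24)$, or else two of them are at least 13. This gives the following upper bounds for $\sum_{\psi\neq1}b_\psi$.

| Field | $x=1/f$ | $x=1/D$ |
|---|---|---|
| cyclic | 1.208 | 1.708 (1.448 if $\sqrt5\in L$) |
| $(5,8,40)$ | 1.171 | 1.471 |
| $(5,12,60)$ | 1.039 | 1.283 |
| $(8,12,24)$ | 1.197 | 1.693 |
| other non-cyclic | 1.078 | 1.524 (1.264 if $\sqrt5\in L$) |

Hence in all cases, for $i\ne j$,
$$p_i\le0.552,\qquad p_i+p_j\le0.75,\qquad q_3\le0.677,\qquad q_0+q_1\ge0.146,\tag{12}$$
and
$$q_3\le0.618\quad\text{if }\sqrt5\in L.\tag{13}$$

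### Suppose 2 is unramified in $L$

All conductors are odd. So $\sum_{\psi\ne1}b_\psi$ is at most $5^{-1/2}+2\cdot15^{-1/2}$ in the cyclic case, and at most $5^{-1/2}+13^{-1/2}+17^{-1/2}$ otherwise. Both numbers are less than 1. Thus, for $i\neq j$,
$$p_i\le0.5,\qquad p_i+p_j\le0.724,\qquad q_3\le0.5,\qquad q_0+q_1\ge0.276 .$$
Since $q_0$ is the smallest, we get $q_1\ge0.138$, $q_1+q_2\ge1/3$ and $q_1+q_2+q_3\ge3/4$. Lemma 7.1 gives
$$\Sigma\le\frac{0.5}{0.138}+\frac{0.224}{0.195}+\frac{0.276}{0.417}<5.5 .$$
So the integer $\operatorname{Tr}(w)$ is at most 6, and $w=\varphi^{-2}$ by (11). But then $\Sigma=6-\varphi^{-2}>5.6$, a contradiction.

### Suppose 2 is ramified in $L$

The discriminant of $L$ is the product of the three conductors.

- In the cyclic case the conductors are $(8,16,16)$, or their product is at least $5\cdot20^2$.
- In the non-cyclic case at least two conductors are even. Outside the three listed triples, the product is at least $8\cdot13\cdot24$.

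So $\operatorname{disc}L\ge2000$ unless $L=\mathbb Q(\sqrt2,\sqrt5)$, which has discriminant 1600. By Lemma 4.2,
$$q_0q_1q_2q_3=1/\operatorname{Nm}(D)\le1/\operatorname{disc}L .$$

We claim that $q_0\le0.044$. Otherwise (12) shows that the partial sums of $(q_0,q_1,q_2,q_3)$ are at least $0.044,\ 0.146,\ 0.323,\ 1$. Karamata's inequality for the logarithm then gives
$$q_0q_1q_2q_3\ge0.044\cdot0.102\cdot0.177\cdot0.677>1/2000 .$$
If $\sqrt5\in L$, then (13) improves this to
$$q_0q_1q_2q_3\ge0.044\cdot0.102\cdot0.236\cdot0.618>1/1600 .$$
These inequalities contradict the discriminant bounds, and the claim follows.

By the claim and (12), $q_1\ge0.102$, $q_1+q_2\ge0.279$ and $q_1+q_2+q_3\ge0.956$. Lemma 7.1 gives
$$\Sigma\le\frac{0.552}{0.102}+\frac{0.198}{0.177}+\frac{0.25}{0.677}<7 .$$
So $\operatorname{Tr}(w)<8$.

The inertia group at 2 has even order and acts trivially modulo each prime above 2. Hence $\operatorname{Tr}(w)$ is even, so it is at most 6. By (11), $w=\varphi^{-2}$, and in particular $\sqrt5\in L$.

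Let $\sigma_i\ne1$ be the element fixing $\sqrt5$, and put $a=q_0+q_i$. Then
$$1=\sum_jp_j=a\varphi^{-2}+(1-a)\varphi^2,$$
so $a=\varphi/\sqrt5>0.72$. But the claim and (13) give $a\le0.044+0.618<0.67$, a contradiction.

Thus $n=2$, and Section 5 shows that $\mathcal C$ is spherical and satisfies case 2. The two cases of Theorem A exclude each other, because 5 is not conjugate to $5\varphi^2$. This completes the proof of Theorem A. ∎
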